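\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\li}{\operatorname{li}}

\title[Coprime orders modulo primes]
{On the coprimality of the orders of abelian varieties modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ and $B$ be abelian varieties with complex multiplication over a
number field. We show unconditionally that the primes at which $A$ and
$B$ have coprime numbers of points have the density predicted by the
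Chebotarev theorem, and that this density is zero only when there are
finitely many such primes. For two CM elliptic curves over $\Q$, a
single good prime $p\geq 5$ with coprime orders forces the density to
be positive. If only one of the two curves has complex multiplication,
the Generalized Riemann Hypothesis gives a lower density of at least
$1-\log 2$ times the predicted one.
\end{abstract}

\maketitle

\section{Introduction}

Let $E_1$ and $E_2$ be elliptic curves over $\Q$. For a prime $p$ at
which both have good reduction, put $N_i(p)=|E_i(\F_p)|$ and
$$
g(p)=\gcd(N_1(p),N_2(p)).
$$
How often is $g(p)=1$? This elliptic analogue of the question of how
often two integers are coprime is, as far as I know, due to Cojocaru;
see \cite{cojocaru} for a survey of the surrounding problems.

There is a natural guess. A prime $\ell\neq p$ divides $g(p)$ exactly
when the Frobenius element at $p$ has the eigenvalue $1$ on both
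$E_1[\ell]$ and $E_2[\ell]$. By the Chebotarev theorem, the primes $p$
for which $g(p)$ has no prime factor $\ell\leq z$ therefore have a
density $\delta(z)$, which can be read off from a finite Galois group.
The function $\delta(z)$ is nonincreasing, and we put
\begin{equation}
\label{e:delta}
\delta=\lim_{z\to\infty}\delta(z).
\end{equation}
The primes with $g(p)=1$ have upper density at most $\delta$, and one
expects their density to equal $\delta$. For curves without complex
multiplication, Hamakiotes, Lee, Mayle and Wang \cite{hlmw} formulate
such a conjecture and study its constant. The difficulty is to show
that $g(p)$ seldom has a large prime factor, and I am not aware of any
pair with $\delta>0$ for which the expected density had been
established. We establish it when both curves have complex
multiplication (CM).

\begin{thm}
\label{t:curves}
Let $E_1,E_2$ be CM elliptic curves over $\Q$. The primes with
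$g(p)=1$ have density $\delta$. If $g(p_0)=1$ for one prime $p_0\geq5$
of good reduction, then $\delta>0$.
\end{thm}

For example, the curves $y^2=x^3-x$ and $y^2=x^3+2$ have $8$ and $9$
points over $\F_7$, so their orders are coprime for a positive
proportion of the primes.

The question makes sense for two abelian varieties $A,B$ over a number
field $K$. We then put
$g(\pp)=\gcd(|A(\F_\pp)|,|B(\F_\pp)|)$, and define $\delta(z)$ and
$\delta$ as before. A new obstacle appears here. For elliptic curves
with $N_1(p)\neq N_2(p)$ we have $g(p)\leq 4\sqrt p$. In higher
dimension the Weil bounds allow common prime factors much larger than
$N\pp$, far outside the range of the Chebotarev theorem even under the
Generalized Riemann Hypothesis (GRH). Our main result deals with this
for all varieties with complex multiplication.

\begin{thm}
\label{t:main}
Let $A,B$ be abelian varieties over a number field $K$, both having
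complex multiplication over $\overline K$. For every $C>0$,
$$
|\{\pp : N\pp\leq x,\ g(\pp)=1\}|
=\delta\,\li(x)+O_{A,B,C}\left(\frac{x}{\log^C x}\right).
$$
If $\delta=0$, then $g(\pp)=1$ for only finitely many $\pp$.
\end{thm}

When only one of two elliptic curves has complex multiplication, we
obtain the right order of magnitude.

\begin{thm}
\label{t:mixed}
Let $E_1,E_2$ be elliptic curves over $\Q$ such that $E_1$ has complex
multiplication and $E_2$ does not. If $g(p_0)=1$ for one prime
$p_0\geq5$ of good reduction, then $\delta>0$. Under GRH, the primes
with $g(p)=1$ have lower density at least $(1-\log2)\,\delta$.
\end{thm}

{\em Remarks:} Theorems~\ref{t:curves} and \ref{t:main} are
unconditional, but the implied constant in Theorem~\ref{t:main} is
ineffective. The varieties need not be simple, and their endomorphisms
need not be defined over $K$; Jacobians of Fermat curves over $\Q$ are
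examples. We do not obtain the exact density in
Theorem~\ref{t:mixed}, and the case of two curves without complex
multiplication, which is the one considered in \cite{hlmw}, is not
settled here.

The closest earlier results concern a single variety. Serre adapted
Hooley's work on Artin's conjecture \cite{hooley} to find, under GRH,
the density of the primes for which $E(\F_p)$ is cyclic, and Murty
\cite{murty} removed the hypothesis for CM curves. Akbary and Ghioca
\cite{akbary-ghioca} studied a related problem for abelian varieties.
In those problems the bad event is that Frobenius acts trivially on a
whole group of $\ell$-torsion points, which forces $\ell\ll\sqrt p$.
For Theorem~\ref{t:main} we instead write the two orders as products
of values of binomials at a generator of an ideal. We then use the
observation of Ekedahl \cite{ekedahl} and Poonen \cite{poonen} that
the values of coprime polynomials in several variables rarely share a
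large prime. The division into ranges in the proof of
Theorem~\ref{t:mixed} is Hooley's, and the use of the
$\fl$-division fields of a CM curve to reduce the error terms comes
from Gupta and Murty \cite{gupta-murty}.

\section{Preliminaries}

\subsection{Notation}

The letters $p$ and $\ell$ denote rational primes. For each $\ell$ we
fix one place $\lambda$ of $\Qbar$ above $\ell$. For a number field $F$
we write $\OO_F$ for its ring of integers, $G_F$ for its absolute
Galois group and $D_F$ for the absolute value of its discriminant. Ray
classes are taken in the narrow sense, and their moduli are rational
integers. GRH is the Riemann hypothesis for all Dedekind zeta
functions.

An abelian variety $A$ has complex multiplication if
$\operatorname{End}(A_{\overline K})\otimes\Q$ contains a commutative
semisimple algebra of dimension $2\dim A$. At a prime $\pp$ of good
reduction, $P_A(\pp,T)$ denotes the determinant of
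$1-T\operatorname{Frob}_\pp$ on the Tate module, so that
$P_A(\pp,1)=|A(\F_\pp)|$. Primes of bad reduction are omitted
throughout, and implied constants may depend on the varieties.

\subsection{Hecke characters and Frobenius elements}
\label{s:hecke}

Let $F$ have degree $d$, and let $\Sigma$ be the set of its embeddings
in $\Qbar$. For $\nu\in\Z^\Sigma$ put
$\alpha^\nu=\prod_{\tau\in\Sigma}\tau(\alpha)^{\nu_\tau}$. An
{\em algebraic Hecke character} modulo $m$ of {\em type} $\nu$ is a
homomorphism $\psi$, from the fractional ideals prime to $m$ to
$\Qbar^\times$, such that
\begin{equation}
\label{e:hecke}
\psi(\alpha\OO_F)=\alpha^\nu
\quad\text{for all totally positive }\alpha\equiv1\bmod m.
\end{equation}
It has a {\em weight} $e$: all conjugates of $\psi(\fa)$ have absolute
value $(N\fa)^{e/2}$. Taking $\alpha$ rational in \eqref{e:hecke} gives
\begin{equation}
\label{e:weight}
\sum_\tau\nu_\tau=ed/2.
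\end{equation}
We use the standard fact that every Hodge--Tate $\ell$-adic character
of $G_F$ comes from an algebraic Hecke character
\cite[Chapter III and its Appendix]{serre-abelian}.

\begin{lem}
\label{l:factor}
Let $A/F$ have complex multiplication, with all its endomorphisms
defined over a cyclic extension $K'/F$, and let $\sigma$ generate
$\gal(K'/F)$. There are algebraic Hecke characters $\psi_i$ of $F$, of
weights $e_i\geq1$, such that
$$
P_A(\PP,T)=\prod_i\left(1-\psi_i(\PP)T^{e_i}\right)
$$
for all but finitely many primes $\PP$ with Frobenius element $\sigma$.
For these primes the $\psi_i(\PP)$ are algebraic integers.
\end{lem}

\begin{proof}
Fix $\ell$ and let $V=V_\ell(A)\otimes\Qbar_\ell$. As a representation
of $G_{K'}$, $V$ is a direct sum of characters \cite{serre-tate}, so it
is semisimple under $G_F$. Let $W$ be an irreducible summand, let
$\chi$ be a character of $G_{K'}$ occurring in $W$, and let $G_{F_1}$
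be the stabilizer of $\chi$. By Clifford's theorem, $W$ is induced from
its $\chi$-isotypic part, which is irreducible under $G_{F_1}$. On that
part $G_{K'}$ acts by scalars. As $\gal(K'/F_1)$ is cyclic, $G_{F_1}$
acts through an abelian group, so the part is a line. Being contained
in $V$, this line is Hodge--Tate, and corresponds to an algebraic Hecke
character $\Psi$ of $F_1$.

Put $e=[F_1:F]$ and $\psi(\fa)=\Psi(\fa\OO_{F_1})$. A prime $\PP$ with
Frobenius element $\sigma$ is inert in $F_1$, and its Frobenius
permutes the $e$ lines of $W$ cyclically. Hence $W$ contributes the
factor $1-\psi(\PP)T^e$. Thus $\psi(\PP)$ is the $e$-th power of an
eigenvalue of Frobenius, which gives both the weight and the
integrality.
\end{proof}

Now let $A,B$ be as in Theorem~\ref{t:main}, and let $K'/K$ be a finite
Galois extension over which all their endomorphisms are defined. Choose
an element $\sigma$ in each conjugacy class of $\gal(K'/K)$. Let $F$ be
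its fixed field, and let $c_\sigma$ be the index of
$\langle\sigma\rangle$ in the centralizer of $\sigma$. Every unramified
prime $\pp$ of $K$ with Frobenius conjugate to $\sigma$ lies under
exactly $c_\sigma$ primes $\PP$ of $F$ that have the same residue field
as $\pp$ and have Frobenius element $\sigma$ in $K'/F$. For these
$g(\PP)=g(\pp)$. The other primes of $F$ with Frobenius element
$\sigma$ and norm at most $x$ are $O(\sqrt x)$ in number.

Let $\psi_i$ ($i\in I$) and $\psi_j$ ($j\in J$) be the characters that
Lemma~\ref{l:factor} attaches to $A$ and $B$, with types $\nu_i,\nu_j$.
Choose a common modulus $m$ for them, divisible by the conductor of
$K'/F$ and by all the exceptional primes. The primes not dividing $m$
with Frobenius element $\sigma$ then fill out a set of ray classes $R$
modulo $m$, and for $\PP\in R$ we have
\begin{equation}
\label{e:orders}
|A(\F_\PP)|=\prod_{i\in I}(1-\psi_i(\PP)),\qquad
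|B(\F_\PP)|=\prod_{j\in J}(1-\psi_j(\PP)).
\end{equation}
Letting $\sigma$ vary we obtain finitely many classes $R$. For any set
$S$ of integers,
\begin{multline}
\label{e:reduce}
|\{\pp:N\pp\leq x,\ g(\pp)\in S\}|\\
=\sum_R\frac1{c_\sigma}
|\{\PP\in R:N\PP\leq x,\ g(\PP)\in S\}|+O(\sqrt x).
\end{multline}

Fix one class $R$, and let $h$ be the number of ray classes of $F$
modulo $m$. We say that $\ell$ is {\em shared} at an ideal $\fa\in R$
if
$$
\psi_i(\fa)\equiv\psi_j(\fa)\equiv1\bmod\lambda
\quad\text{for some }i\in I,\ j\in J.
$$
By \eqref{e:orders}, $\ell$ divides $g(\PP)$ if and only if $\ell$ is
shared at $\PP$. This includes the case $\PP\mid\ell$.

If $\ell\mid m$, then \eqref{e:hecke} shows that $\ell$ is shared
either at all primes of $R$ or at none. We put $\rho_R(\ell)=1$ or $0$
accordingly. Next let $n$ be squarefree and prime to $m$. For $\fa$
prime to $n$, the condition that every $\ell\mid n$ be shared depends
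only on the ray class of $\fa$ modulo $mn$. Let $\rho_R(n)$ be the
proportion of the classes modulo $mn$ inside $R$ that satisfy it. Fix
$\fa_0\in R$ prime to $n$, and let $\alpha$ run through
$(\OO_F/n)^\times$, with totally positive representatives congruent to
$1$ modulo $m$. Then $\alpha\fa_0$ meets each of these classes equally
often, and $\psi_i(\alpha\fa_0)=\psi_i(\fa_0)\alpha^{\nu_i}$. By the
Chinese remainder theorem,
$\rho_R(n)=\prod_{\ell\mid n}\rho_R(\ell)$. As primes are
equidistributed in ray classes, \eqref{e:reduce} gives
\begin{equation}
\label{e:product}
\delta(z)=\sum_R\frac1{c_\sigma h}
\prod_{\ell\leq z}(1-\rho_R(\ell)).
\end{equation}

\subsubsection{Degenerate classes}

The two orders may have a common factor for algebraic reasons, as
happens when two elliptic curves are both supersingular. Suppose that
$\nu_i$ and $\nu_j$ are linearly dependent for some $i\in I$ and
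$j\in J$. Write $e_i=ae$ and $e_j=be$ with $a,b$ coprime. By
\eqref{e:weight} we have $b\nu_i=a\nu_j$. Hence $\psi_i^b\psi_j^{-a}$
has type zero, and is constant on $R$, equal to a root of unity
$\zeta_{ij}$. We call $R$ {\em degenerate} if $\zeta_{ij}=1$ for some
such pair.

\begin{lem}
\label{l:degenerate}
Let $R$ be degenerate. For every prime $\PP\in R$ the polynomials
$P_A(\PP,T)$ and $P_B(\PP,T)$ have a common root, and $g(\PP)>1$ if
$N\PP\geq5$. Moreover, $\prod_\ell(1-\rho_R(\ell))=0$.
\end{lem}

\begin{proof}
Choose integers $u,v$ with $ua+vb=1$ and put
$\phi=\psi_i^u\psi_j^v$. On $R$ we have $\phi^a=\psi_i$ and
$\phi^b=\psi_j$. Thus $\phi(\PP)$ is an algebraic integer, and
$1-\phi(\PP)T^e$ divides both polynomials. If $N\PP\geq5$, all
conjugates of $1-\phi(\PP)$ have absolute value at least
$\sqrt5-1>1$. It is then a nonunit dividing both orders, so
$g(\PP)>1$.

The type $\nu=\nu_i/a$ of $\phi$ has a nonzero coordinate $\nu_\tau$.
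Fix $\fa_0\in R$ and put $c=\phi(\fa_0)$. Let $\ell$ be large and split
completely in the Galois closure of $F(c^{1/\nu_\tau})$. Reduction
modulo $\lambda$ identifies $(\OO_F/\ell)^\times$ with
$(\F_\ell^\times)^\Sigma$, and the congruence $c\alpha^\nu\equiv1$ has
a solution. Its solutions form a coset of a subgroup of index at most
$\ell-1$, and $\ell$ is shared at $\alpha\fa_0$ for each of them. Hence
$\rho_R(\ell)\geq1/(\ell-1)$ for a set of primes $\ell$ of positive
density, and the product vanishes.
\end{proof}

\subsection{Counting prime ideals}

For Theorem~\ref{t:main} we need the Siegel--Walfisz theorem for number
fields \cite{mitsui,goldstein}.

\begin{thm}
\label{t:sw}
Fix a number field $F$ and constants $C_1,C_2>0$. For
$q\leq\log^{C_1}x$, each of the $h(q)$ ray classes modulo $q$ contains
$\li(x)/h(q)+O(x/\log^{C_2}x)$ prime ideals of norm at most $x$.
\end{thm}

For Theorem~\ref{t:mixed} we need the effective Chebotarev theorem of
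Lagarias and Odlyzko, in the form given by Serre
\cite[Th\'eor\`eme 4]{serre-chebotarev}.

\begin{thm}
\label{t:cheb}
Assume GRH. Let $M/k$ be a Galois extension of number fields with group
$G$, and let $\mathcal C\subset G$ be stable under conjugation. The
number of unramified primes of $k$ of norm at most $x$ with Frobenius
in $\mathcal C$ is
$$
\frac{|\mathcal C|}{|G|}\li(x)+
O\left(\frac{|\mathcal C|}{|G|}\sqrt x\,
\bigl(\log D_M+[M:\Q]\log x\bigr)\right),
$$
with an absolute implied constant.
\end{thm}

If $M$ lies in a Galois extension of $\Q$ of degree $n$ that is
unramified outside a finite set $S$ of primes, then
\cite[Proposition 6]{serre-chebotarev} gives
\begin{equation}
\label{e:disc}
\log D_M\leq[M:\Q]\Bigl(\log n+\sum_{p\in S}\log p\Bigr).
\end{equation}

\subsection{Common zeroes of two polynomials}

The next lemma is a form of the sieve of \cite{ekedahl,poonen}. We
include a proof because our coefficients are not rational.

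\begin{lem}
\label{l:sieve}
Let $d\geq2$, and let $f_1,f_2$ be nonconstant polynomials in $d$
variables with algebraic integer coefficients and no common factor over
$\Qbar$. Let $Z_\ell\subset\F_\ell^d$ be the set of their common zeroes
modulo $\lambda$. Then $|Z_\ell|\ll\ell^{d-2}$. The number of
$t\in\Z^d\cap[-H,H]^d$ that reduce into $Z_\ell$ for some $\ell>H$ is
$O(H^{d-1})$.
\end{lem}

\begin{proof}
Choose a primitive integer vector at which the forms of top degree of
$f_1$ and $f_2$ do not vanish, and make it the last vector of a basis
of $\Z^d$. Both polynomials now have constant leading coefficient in
$t_d$. Their resultant $\Delta(t')$, where
$t'=(t_1,\dots,t_{d-1})$, is a nonzero polynomial. It vanishes modulo
$\lambda$ at every point of $Z_\ell$.

For large $\ell$, both $\Delta$ and the leading coefficient of $f_1$
are nonzero modulo $\lambda$. There are then $O(\ell^{d-2})$ choices of
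$t'$, and $O(1)$ choices of $t_d$ for each. This proves the first
bound.

For the second we may assume that $H$ is large. The points of the box
with $\Delta(t')=0$ are $O(H^{d-1})$ in number. For any other $t'$, the
prime $\ell$ must divide the norm of $\Delta(t')$, which is a nonzero
integer of size $H^{O(1)}$. This leaves $O(1)$ primes $\ell>H$. For
each of them $t_d$ lies in $O(1)$ residue classes modulo $\ell$, and so
takes $O(1)$ values.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Let $R$ be a nondegenerate class. We shall show that
\begin{equation}
\label{e:rho}
\rho_R(\ell)\ll\ell^{-2}
\end{equation}
and that
\begin{equation}
\label{e:class}
|\{\PP\in R:N\PP\leq x,\ g(\PP)=1\}|
=\frac{\li(x)}h\prod_\ell(1-\rho_R(\ell))
+O\left(\frac x{\log^Cx}\right).
\end{equation}

{\em First step:} We pass from ideals to lattice points. Fix an
integral ideal $\fb$ in the class inverse to $R$. For each integral
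$\fa\in R$ we can write $\fa\fb=\alpha\OO_F$, where $\alpha\in\OO_F$ is
totally positive and congruent to $1$ modulo $m$. Then
$\psi_i(\fa)=\alpha^{\nu_i}/\psi_i(\fb)$. Write
$\nu_i=\nu_i^+-\nu_i^-$, where $\nu_i^\pm$ are nonnegative with
disjoint supports, and put
$$
f_i(\alpha)=D\left(\alpha^{\nu_i^+}
-\psi_i(\fb)\alpha^{\nu_i^-}\right)
\qquad(i\in I\sqcup J).
$$
Here $D$ is a positive integer that makes every $D\psi_i(\fb)$
integral. We regard $f_i$ as a polynomial in the coordinates of
$\alpha$ in an integral basis. Since
$f_i(\alpha)=D\psi_i(\fb)\alpha^{\nu_i^-}(\psi_i(\fa)-1)$, the
congruence $\psi_i(\fa)\equiv1\bmod\lambda$ implies
$f_i(\alpha)\equiv0\bmod\lambda$.

If $\nu_i$ and $\nu_j$ are linearly independent, then $d\geq2$, and
$f_i$ and $f_j$ have no common factor. To see this, use the independent
linear forms $X_\tau=\tau(\alpha)$ as coordinates. No $X_\tau$ divides
$f_i$. A common factor would therefore define a hypersurface in the
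torus $\prod X_\tau\neq0$ on which $X^{\nu_i}$ and $X^{\nu_j}$ are both
constant. But the fibres of $(X^{\nu_i},X^{\nu_j})$ have codimension
two.

If $\nu_i$ and $\nu_j$ are dependent, the congruences
$\psi_i(\fa)\equiv\psi_j(\fa)\equiv1$ force
$\zeta_{ij}\equiv1\bmod\lambda$. As $R$ is nondegenerate, this happens
for only finitely many $\ell$. For those $\ell$ let
$\Omega_\ell=\OO_F/\ell$. For the others let $\Omega_\ell$ be the union
of the sets $Z_\ell$ attached to the independent pairs
$(i,j)\in I\times J$. Then
\begin{equation}
\label{e:omega}
|\Omega_\ell|\ll\ell^{d-2},\qquad
\ell\text{ shared at }\fa\ \Longrightarrow\
\alpha\bmod\ell\in\Omega_\ell.
\end{equation}
Taking $\fa_0=\fb^{-1}$ in the description of $\rho_R$ in
\S\ref{s:hecke}, we get
$\rho_R(\ell)\leq|\Omega_\ell|/|(\OO_F/\ell)^\times|$ for large $\ell$.
This proves \eqref{e:rho}.

If $\rho_R(\ell)=1$ for some $\ell\mid m$, then \eqref{e:class} is
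trivial. We may thus assume that $g(\PP)$ is prime to $m$ on $R$. Let
$r(\PP)$ be the product of the distinct primes dividing $g(\PP)$.

{\em Second step:} We bound the number $T(Y)$ of primes $\PP\in R$ with
$N\PP\leq x$ and $r(\PP)>Y$. The totally positive units congruent to
$1$ modulo $m$ have finite index in $\OO_F^\times$. By Dirichlet's unit
theorem we can therefore choose the generator $\alpha$ of $\PP\fb$ with
all coordinates at most $H$ in absolute value, where
$H\asymp x^{1/d}$. Different primes give different $\alpha$.

Let $1\leq Y\leq H^{1/2}$. A squarefree integer $r>Y$ has either a
prime factor greater than $H$ or a divisor $n$ with $Y<n\leq H$.
Indeed, if all its prime factors are at most $Y$, it has a divisor in
$(Y,Y^2]$. By Lemma~\ref{l:sieve}, the first alternative occurs for
$O(H^{d-1})$ values of $\alpha$. In the second, \eqref{e:omega}
confines $\alpha$ to $O(n^{d-3/2})$ residue classes modulo $n$, each of
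which contains $O((H/n)^d)$ points of the box. Hence
$$
T(Y)\ll H^{d-1}+H^d\sum_{n>Y}n^{-3/2}\ll xY^{-1/2}.
$$
For larger $Y$ we have $T(Y)\leq T(H^{1/2})$, and $T(Y)=0$ unless
$Y\ll x^{\dim A}$. Thus there is a fixed $\eta\in(0,1/4]$ such that
$T(Y)\ll xY^{-2\eta}$ for all $Y\geq1$. The number of divisors of $r$
is $O(r^\eta)$. Summing over dyadic ranges of $r$, we obtain for
$y\geq1$
\begin{equation}
\label{e:tail}
\sum_{\substack{\PP\in R,\ N\PP\leq x\\ r(\PP)>y}}\
\sum_{n\mid r(\PP)}1\ll xy^{-\eta}.
\end{equation}

{\em Third step:} Take $y=(\log x)^{C/\eta}$. When $r(\PP)\leq y$, the
sum of $\mu(n)$ over the divisors $n\leq y$ of $r(\PP)$ is $1$ if
$g(\PP)=1$ and $0$ otherwise. By \eqref{e:tail}, the left side of
\eqref{e:class} therefore equals
$$
\sum_{\substack{n\leq y\\(n,m)=1}}\mu(n)\,
|\{\PP\in R:N\PP\leq x,\ n\mid g(\PP)\}|
+O\left(\frac x{\log^Cx}\right).
$$
Apart from the primes dividing $n$, the condition $n\mid g(\PP)$ says
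that $\PP$ lies in one of at most $n^d$ ray classes modulo $mn$.
Theorem~\ref{t:sw}, with $C_2$ large enough, turns the last expression
into
$$
\frac{\li(x)}h\sum_{\substack{n\leq y\\(n,m)=1}}\mu(n)\rho_R(n)
+O\left(\frac x{\log^Cx}\right).
$$
By \eqref{e:rho} we have $\rho_R(n)\ll n^{-3/2}$, so completing the sum
costs $O(xy^{-1/2})$. This proves \eqref{e:class}.

{\em Fourth step:} By Lemma~\ref{l:degenerate}, \eqref{e:class} also
holds for degenerate classes. Summing over all classes and using
\eqref{e:delta}, \eqref{e:reduce} and \eqref{e:product} gives the
asymptotic formula.

Suppose finally that $\delta=0$. A degenerate class contains only
finitely many primes with $g(\PP)=1$, by Lemma~\ref{l:degenerate}. For
a nondegenerate class the product in \eqref{e:class} converges
absolutely, so it vanishes only if $\rho_R(\ell)=1$ for some $\ell$. In
that case $\ell\mid g(\PP)$ for every $\PP\in R$ not above $\ell$. All
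but finitely many $\pp$ lie under a prime $\PP$ in one of the classes
with $g(\PP)=g(\pp)$, and the last assertion follows. \qed

\section{Proof of Theorems \ref{t:curves} and \ref{t:mixed}}

We first show that one prime with coprime orders rules out every
obstruction of finite level.

\begin{lem}
\label{l:one}
Let $E_1,E_2$ be any elliptic curves over $\Q$, and let $p_0\geq5$ be a
prime of good reduction with $g(p_0)=1$. For every $z$, the primes $p$
for which $N_1(p)\neq N_2(p)$ and $g(p)$ has no prime factor
$\ell\leq z$ have positive lower density.
\end{lem}

\begin{proof}
By symmetry we may assume that $p_0\nmid N_1(p_0)$. Then
$a=p_0+1-N_1(p_0)$ is not congruent to $1$ modulo $p_0$. Let
$\sigma\in G_\Q$ be a Frobenius element at $p_0$, and let $u$ be its
determinant on $E_1[p_0]$. By changing $\sigma$ by an element of
inertia, we can give $u$ any value in $\F_{p_0}^\times$.

We use the description of $E_1[p_0]$ in \cite[\S1.11]{serre-image}. If
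$E_1$ is ordinary at $p_0$, the eigenvalues of $\sigma$ are $a$ and
$u/a$, and we take $u\neq a$. If $E_1$ is supersingular, $\sigma$ has
trace zero, and we take $u\neq-1$. In both cases $1$ is not an
eigenvalue of $\sigma$ on $E_1[p_0]$. As $g(p_0)=1$, there is now no
prime $\ell$ for which $\sigma$ has the eigenvalue $1$ on both
$E_1[\ell]$ and $E_2[\ell]$.

The numbers $N_i(p_0)$ are coprime and greater than $1$, hence
different. So $\sigma$ has different traces on the two $2$-adic Tate
modules. This condition and the conditions at the primes $\ell\leq z$
define a nonempty open subset of $G_\Q$, stable under conjugation. The
lemma follows from the Chebotarev theorem.
\end{proof}

The first assertion of Theorem~\ref{t:curves} is contained in
Theorem~\ref{t:main}. For the second, note that the Frobenius
polynomials of two elliptic curves over $\F_p$ are equal as soon as
they have a common root. By Lemma~\ref{l:degenerate}, all but finitely
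many of the primes in Lemma~\ref{l:one} therefore come from
nondegenerate classes. There are finitely many classes, so one
nondegenerate class $R$ has
$\prod_{\ell\leq z}(1-\rho_R(\ell))>0$ for all $z$. Now \eqref{e:rho}
and \eqref{e:product} give $\delta>0$, and Theorem~\ref{t:curves} is
proved.

We turn to Theorem~\ref{t:mixed}. Let $k$ be the field of complex
multiplication of $E_1$. We recall the following facts; see
\cite{serre-image}. For a large prime $p$ inert in $k$ we have
$N_1(p)=p+1$. For split $p$ we have $N_1(p)=N(\pi-1)$, where
$\pi\in\OO_k$ has norm $p$ and gives the action of Frobenius. For large
$\ell$:
\begin{itemize}
\item $E_1[\ell]$ is free of rank one over $\OO_k/\ell$, the group
$G_k$ acts on it through $(\OO_k/\ell)^\times$, and the elements of
$G_\Q\setminus G_k$ have trace zero;
\item the inertia group at a prime $\fl\mid\ell$ of $k$ maps onto the
factor $(\OO_k/\fl)^\times$;
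\item $G_\Q$ acts on $E_2[\ell]$ through all of $GL_2(\F_\ell)$.
\end{itemize}
Let $H_\ell$ be the closed subgroup of $G_\Q$ generated by all the
inertia groups at $\ell$. For large $\ell$ it acts trivially on $k$,
and on the torsion of both curves of order prime to $\ell$.

\begin{lem}
\label{l:image}
For large $\ell$, the closed commutator subgroup $H_\ell'$ acts
trivially on $E_1[\ell]$ and as $SL_2(\F_\ell)$ on $E_2[\ell]$.
Moreover,
\begin{equation}
\label{e:step}
\delta(\ell)\geq\left(1-O(\ell^{-2})\right)\delta(\ell-1),
\end{equation}
and the primes with $N_1(p)=N_2(p)$ have density zero.
\end{lem}

\begin{proof}
The image of $H_\ell$ on $E_1[\ell]$ is the abelian group
$(\OO_k/\ell)^\times$. Its image on $E_2[\ell]$ is a normal subgroup of
$GL_2(\F_\ell)$ with surjective determinant. Such a subgroup is not
central, so it is all of $GL_2(\F_\ell)$. This gives the first claim.

The number $\delta(\ell-1)$ is the Haar measure of a union of cosets of
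$H_\ell$. In each coset, the elements with eigenvalue $1$ on
$E_1[\ell]$ form a proportion $O(1/\ell)$. (Outside $G_k$ they are the
elements of determinant $-1$.) They form a union of cosets of
$H_\ell'$. On a coset of $H_\ell'$ the determinant on $E_2[\ell]$ is
constant, and each trace occurs with frequency $O(1/\ell)$. This proves
\eqref{e:step}. It also shows that $N_1(p)\equiv N_2(p)\bmod\ell$ holds
with density $O(1/\ell)$, and we let $\ell$ tend to infinity.
\end{proof}

Lemma~\ref{l:one} and \eqref{e:step} give the assertion about
$\delta>0$ in Theorem~\ref{t:mixed}. Now assume GRH and fix a large
$z$. Let $\mathcal P$ be the set of primes $p\leq x$ for which $g(p)$
has no prime factor $\ell\leq z$, so that
$|\mathcal P|=(\delta(z)+o(1))\li(x)$. We remove from $\mathcal P$ the
primes for which some $\ell>z$ divides $g(p)$. Put
$$
y_1=\frac{x^{1/4}}{\log x},\qquad y_2=\frac{x^{1/2}}{\log^2x}.
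$$
In the first three steps we ignore the case $p=\ell$, which concerns
only $O(\sqrt x)$ primes.

{\em First step:} Let $z<\ell\leq y_1$. We construct a finite
$G_\Q$-set $Y_\ell$. It contains a copy of $\F_\ell^\times$, on which
$G_\Q$ acts by the product of the cyclotomic character and the
quadratic character of $k$. If $\ell=\fl\bar\fl$ splits in $k$, it also
contains the nonzero points of $E_1[\fl]\cup E_1[\bar\fl]$. Thus
$Y_\ell$ has at most $3\ell$ elements and at most two orbits.

If $\ell\mid N_1(p)$, then Frobenius at $p$ fixes at least $\ell-1$
elements of $Y_\ell$. Indeed, if $p$ is inert then
$p\equiv-1\bmod\ell$. If $p$ splits and $\ell$ is inert, then
$\pi\equiv1\bmod\ell$, and so $p\equiv1\bmod\ell$. If both split, then
$\pi$ is congruent to $1$ modulo $\fl$ or modulo $\bar\fl$.

Put $X_\ell=Y_\ell\times(E_2[\ell]\setminus\{0\})$. By
Lemma~\ref{l:image} this set also has at most two orbits. When
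$\ell\mid g(p)$, Frobenius fixes at least $(\ell-1)^2$ of its elements.
Each orbit corresponds to a number field $M$ of degree $O(\ell^3)$, and
the fixed points in the orbit correspond to the primes of $M$ of degree
one above $p$. By \eqref{e:disc} we have
$\log D_M\ll\ell^3\log\ell$. Theorem~\ref{t:cheb}, applied to the
trivial extension of $M$, now gives
$$
|\{p\leq x:\ell\mid g(p)\}|
\ll\frac{\li(x)}{\ell^2}+\ell\sqrt x\log x.
$$
This range therefore removes $O(\li(x)/z+x/\log^2x)$ primes, with an
implied constant independent of $z$.

{\em Second step:} For $y_1<\ell\leq y_2$ we keep only the condition
$\ell\mid N_1(p)$. Let $M$ be the field generated over $k$ by the
points of both curves of prime order at most $z$. Up to finitely many
primes, $\mathcal P$ is defined by a subset $\mathcal C$ of
$\gal(M/\Q)$. Write $\delta(z)=\delta^++\delta^-$, where $\delta^+$ is
the contribution of $\mathcal C^+=\mathcal C\cap\gal(M/k)$. For large
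$x$ the prime $\ell$ is unramified in $M$. Hence $M$ is linearly
disjoint from $\Q(\zeta_\ell)$ over $\Q$, and from $k(E_1[\fl])$ over
$k$.

Apply Theorem~\ref{t:cheb} to $M(\zeta_\ell)/\Q$. The number of inert
$p\in\mathcal P$ with $\ell\mid p+1$ is
$$
\frac{\delta^-}{\ell-1}\li(x)+O_z(\sqrt x\log x).
$$
If $p$ and $\ell$ both split and $\ell\mid N_1(p)$, then one of the two
primes of $k$ above $p$ has Frobenius acting trivially on $E_1[\fl]$.
Apply Theorem~\ref{t:cheb} to $M(E_1[\fl])/k$ and the set
$\mathcal C^+\times\{1\}$. The number of such $p\in\mathcal P$ is at
most
$$
\frac{2\delta^+}{\ell-1}\li(x)+O_z(\sqrt x\log x).
$$
If $p$ splits and $\ell$ is inert, then $\pi-1$ is a nonzero multiple
of $\ell$ of norm $O(x)$, which leaves $O(x/\ell^2)$ possibilities.

The sum of $1/(\ell-1)$ over our range is $\log2+o(1)$, and the split
primes account for half of it. So this step removes at most
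$(\delta(z)\log2+o(1))\li(x)$ primes.

{\em Third step:} Let $y_2<\ell\leq4\sqrt x$. By the Brun--Titchmarsh
inequality for $\Q$ and for $k$ \cite{hinz-lodemann}, the number of
primes $p\leq x$ with $p\equiv-1\bmod\ell$ is $O(x/(\ell\log x))$, and
so is the number of prime elements $\pi\equiv1\bmod\fl$ of norm at most
$x$ when $N\fl=\ell$. The bound $O(x/\ell^2)$ still holds when $p$
splits and $\ell$ is inert. The sum of $1/\ell$ over this range is
$O(\log\log x/\log x)$, so we remove $o(\li(x))$ primes.

{\em Fourth step:} If $\ell>4\sqrt x$ divides $g(p)$, then Hasse's
bound forces $N_1(p)=N_2(p)$. By Lemma~\ref{l:image} this happens for
$o(\li(x))$ primes.

The primes left in $\mathcal P$ all have $g(p)=1$. Their lower density
is at least
$$
(1-\log2)\,\delta(z)-O(1/z),
$$
and Theorem~\ref{t:mixed} follows on letting $z$ tend to infinity. \qed

\begin{thebibliography}{99}

\bibitem{akbary-ghioca}
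A.~Akbary and D.~Ghioca.
A geometric variant of Titchmarsh divisor problem.
{\em Int. J. Number Theory}, 8:53--69, 2012.

\bibitem{cojocaru}
A.~C. Cojocaru.
Primes, elliptic curves and cyclic groups.
In {\em Analytic methods in arithmetic geometry}, Contemp. Math. 740.
Amer. Math. Soc., 2019.

\bibitem{ekedahl}
T.~Ekedahl.
An infinite version of the Chinese remainder theorem.
{\em Comment. Math. Univ. St. Paul.}, 40:53--59, 1991.

\bibitem{goldstein}
L.~J. Goldstein.
A generalization of the Siegel--Walfisz theorem.
{\em Trans. Amer. Math. Soc.}, 149:417--429, 1970.

\bibitem{gupta-murty}
R.~Gupta and M.~R. Murty.
Primitive points on elliptic curves.
{\em Compositio Math.}, 58:13--44, 1986.

\bibitem{hlmw}
A.~S. Hamakiotes, S.~M. Lee, J.~Mayle, and T.~Wang.
On the density of coprime reductions of elliptic curves.
Preprint.

\bibitem{hinz-lodemann}
J.~Hinz and M.~Lodemann.
On Siegel zeros of Hecke--Landau zeta-functions.
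{\em Monatsh. Math.}, 118:231--248, 1994.

\bibitem{hooley}
C.~Hooley.
On Artin's conjecture.
{\em J. Reine Angew. Math.}, 225:209--220, 1967.

\bibitem{mitsui}
T.~Mitsui.
Generalized prime number theorem.
{\em Jpn. J. Math.}, 26:1--42, 1956.

\bibitem{murty}
M.~R. Murty.
On Artin's conjecture.
{\em J. Number Theory}, 16:147--168, 1983.

\bibitem{poonen}
B.~Poonen.
Squarefree values of multivariable polynomials.
{\em Duke Math. J.}, 118:353--373, 2003.

\bibitem{serre-abelian}
J.-P. Serre.
{\em Abelian $l$-adic representations and elliptic curves}.
Benjamin, New York, 1968.

\bibitem{serre-image}
J.-P. Serre.
Propri\'et\'es galoisiennes des points d'ordre fini des courbes
elliptiques.
{\em Invent. Math.}, 15:259--331, 1972.

\bibitem{serre-chebotarev}
J.-P. Serre.
Quelques applications du th\'eor\`eme de densit\'e de Chebotarev.
{\em Publ. Math. IH\'ES}, 54:123--201, 1981.

\bibitem{serre-tate}
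J.-P. Serre and J.~Tate.
Good reduction of abelian varieties.
{\em Ann. of Math. (2)}, 88:492--517, 1968.

\end{thebibliography}

\end{document}
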